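# Final state interactions in the pion: the exact sum of non-Abelian eikonal ladders and their cuts

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Boer-Mulders function arises from gluon exchange between the gauge link and the spectator. The non-Abelian eikonal resummation of Gamberg and Schlegel goes beyond one-gluon exchange, but it keeps only virtual gluons, drops longitudinal momentum transfer, and for SU(3) is a series truncated at eighth order. We remove all three restrictions. We sum the direct and crossed ladders in closed form for every $N_c$. Adding the rungs that cross the final-state cut turns the product of two color functions into one color function of the difference of eikonal phases. All nonlinear terms of the lensing function then cancel, leaving $C_F/2$ times the gradient of the phase. The relation to the chiral-odd GPD holds at each $x$ for soft gluons, and after integration over $x$ for any longitudinal momentum transfer. We compute its breaking at fixed $x$ to all orders and obtain the full transverse momentum dependence. These results are exact within the ladder model.

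## 1. Introduction

Spin and azimuthal asymmetries in hard scattering probe correlations between the spin and the transverse motion of quarks. Two transverse momentum dependent distributions (TMDs) describing such correlations are odd under naive time reversal: the Sivers function [1] and the Boer-Mulders function $h_1^\perp$ [2]. Both are generated by the gauge link, which represents the initial or final state interactions (FSIs) of the struck quark [3,4]. For a pion only $h_1^\perp$ exists. It contributes to the $\cos2\phi$ asymmetry in pion-induced Drell-Yan scattering [5].

Burkardt proposed that the first moment of a T-odd TMD is the convolution of a generalized parton distribution (GPD) in impact parameter space with a lensing function [6]. This holds for one-gluon exchange in spectator models [7,8], but it is not model independent [9]. Pasquini, Rodini and Bacchetta found that it typically requires a two-body state and a helicity-conserving spectator coupling [10]. In QED the mean transverse momentum is linear in the charge density to all orders, as Burkardt showed in Ref. [11], where the non-Abelian corrections were left open.

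Gamberg and Schlegel [12] addressed these corrections by summing direct and crossed ladders with the functional method of Ref. [13]. They obtained the color function in closed form for U(1) and SU(2), and through eighth order for SU(3). Their lensing function is nonlinear in the eikonal phase. They omitted real gluons and postponed the principal value part of the eikonal propagator. Their truncated kernel has since been applied to the nucleon [14,15] and to the holographic pion [16]. Other recent calculations use a contact interaction [17] or a Fock space with one dynamical gluon [18]. To our knowledge the non-Abelian ladder sum has not been carried beyond Ref. [12].

Here we complete that sum. In Section 3 we include all cuts and all longitudinal momentum transfers, and derive the exact lensing function, Eq. (15). In Section 4 we evaluate the color function for arbitrary $N_c$, Eq. (20). The closed form shows that the virtual ladders alone violate unitarity, so the cuts are needed. It also lets us prove that the lensing function of Ref. [12] is attractive at any coupling. In Section 5 we show that the cancellation persists with the true light-cone ordering of the rungs, and we compute the term that survives for three quarks. Section 6 gives the unintegrated Boer-Mulders function.

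## 2. T-odd Distributions, Ladders and the Lensing Function

We write the densities of quarks with transverse spin $\mathbf S$ in momentum space and in impact parameter space as

$$
\frac12\Big[f_1+\frac{\epsilon^{ij}S^ik^j}{m_\pi}h_1^\perp\Big],\qquad
\frac12\Big[\mathcal F_1+\frac{2\epsilon^{ij}S^ib^j}{m_\pi}\mathcal H_1'\Big],
\tag{1}
$$

where $\mathcal H_1'=\partial\mathcal H_1/\partial b^2$. With $2m_\pi^2h_1^{\perp(1)}=\int d^2k\,k^2h_1^\perp$, the lensing relation reads

$$
m_\pi^2\,h_1^{\perp(1)}(x)=\int d^2b\;\mathbf b\cdot\boldsymbol{\mathcal I}(x,\mathbf b)\,\mathcal H_1'(x,b^2).
\tag{2}
$$

In this normalization $\boldsymbol{\mathcal I}$ is the mean momentum given to a quark struck at $\mathbf b$. We compare with Ref. [12] through ratios to one-gluon exchange, in which overall normalizations cancel.

As in Ref. [12] we keep the valence state. Let $\mathbf r=\mathbf b/(1-x)$ be the quark-antiquark separation. In a suitable basis for the antiquark spin, the wave function is the $2\times2$ matrix

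$$
\Psi(x,\mathbf r)=\psi_0(x,r)+\psi_1(x,r)\,\epsilon^{ij}\sigma^i\hat r^j .
\tag{3}
$$

The amplitudes $\psi_{0,1}$ are real. They are otherwise arbitrary, provided the moments below exist and can be computed by differentiation. The tree-level GPDs are

$$
(1-x)^2\mathcal F_1=\psi_0^2+\psi_1^2,\qquad (1-x)^2\,\frac{b}{m_\pi}\mathcal H_1'=\psi_0\psi_1 .
\tag{4}
$$

To retain longitudinal momentum transfer we use the separation $\zeta=P^+r^-$, with $\Psi(\zeta,\mathbf r)=\int dx\,e^{-ix\zeta}\Psi(x,\mathbf r)/\sqrt{2\pi}$. The TMD correlator is

$$
\Phi^{[\Gamma]}(x,\mathbf k)=\int\frac{d\zeta\,d^2r\,d\zeta'\,d^2r'}{(2\pi)^3}\,
e^{ix(\zeta-\zeta')-i\mathbf k\cdot(\mathbf r-\mathbf r')}\,
\tfrac12\mathrm{Tr}\big[\Psi^\dagger(\zeta',\mathbf r')\,\Gamma\,\Psi(\zeta,\mathbf r)\big]\,\Sigma ,
\tag{5}
$$

with $\Phi^{[1]}=f_1$ and $\Phi^{[\sigma^i]}=\epsilon^{ij}k^jh_1^\perp/m_\pi$. The factor $\Sigma$ contains the FSIs.

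The gauge link lies at light-front time zero. The spectator is a recoilless, helicity-conserving eikonal line, parametrized by its light-front time $s$. We absorb the couplings into the gluon field and call its projections on the two lines $A$ and $B$:

$$
W=\mathrm P\exp\Big[i\int_\zeta^\infty d\eta\,A^a(\eta,\mathbf r)\,t^a\Big],\qquad
U(s_2,s_1)=\mathrm T\exp\Big[-i\int_{s_1}^{s_2}ds\,B^a(s)\,\tau^a\Big].
\tag{6}
$$

Here $t^a$ acts on the quark color and $\tau^a=(t^a)^T$ on the antiquark color. We write $N=N_c\ge2$ and $C_F=(N^2-1)/2N$. Summing over final states gives

$$
\Sigma=\big\langle U^\dagger(0,-\infty)\,W'^\dagger\,U^\dagger(\infty,0)\;U(\infty,0)\,W\,U(0,-\infty)\big\rangle ,
\tag{7}
$$

where $W'$ starts at $(\zeta',\mathbf r')$. The average is taken in the gluon vacuum and in the color singlet.

The generalized ladder approximation keeps only the $AB$ contractions, which we call rungs. We take

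$$
\langle \mathrm T A^a(\eta,\mathbf r)B^b(s)\rangle=i\delta^{ab}\,p(\eta,r)\,w(s),\qquad
\int ds\,w=1,\qquad\int d\eta\,p=\chi(r),
\tag{8}
$$

where T orders in light-front time and $\chi$ is the eikonal phase. The profiles $p$ and $w$ are real, and even in $\eta$ and $s$ respectively. Because the kernel factorizes, all $n!$ orderings of $n$ rungs have equal weight. This is the prescription of Refs. [12,13], whose light-like spectator corresponds to $p\to\chi(r)\delta(\eta)$. The function $\chi$ is arbitrary, so the Dyson-Schwinger phase of Ref. [12] is included.

The phase collected by the semi-infinite link is

$$
\phi(\zeta,r)=\int_\zeta^\infty d\eta\,p(\eta,r)=\tfrac12\chi(r)+\omega(\zeta,r),\qquad \omega(-\zeta,r)=-\omega(\zeta,r).
\tag{9}
$$

The term $\chi/2$ comes from the delta function in the eikonal propagator, and $\omega$ comes from its principal value. By the soft limit we mean $\omega\to0$, in which no rung transfers plus momentum.

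## 3. TMD-GPD Relation with All Cuts

Equation (7) contains rungs that join a link on one side of the cut to the spectator on the other. They describe gluons in the final state and require no new input. Since $A$ sits at light-front time zero, Eq. (8) gives $\langle AB\rangle$ for $s<0$ and $\langle BA\rangle$ for $s>0$. Hermiticity gives the other two cases:

$$
\langle A^aB^b\rangle=-\langle B^bA^a\rangle=-i\,\mathrm{sgn}(s)\,\delta^{ab}\,p\,w .
\tag{10}
$$

We generate the fields on both links by differentiating $\exp\int J^aA^a$, and define $u^a=\int J^ap$. There are no $AA$ or $BB$ contractions, so Wick's theorem replaces each $B$ by a number linear in $J$.

The factors $U^\dagger(\infty,0)$ and $U(\infty,0)$ both stand between $W'^\dagger$ and $W$. They receive the same replacement and cancel. In $U(0,-\infty)$ the replacement is $B\to iwu$, and in $U^\dagger(0,-\infty)$ it is $B\to-iwu$. Because $\int_{-\infty}^0ds\,w=1/2$, each becomes $e^{u\cdot\tau/2}$. These matrices commute with the quark generators, so together they give $e^{u\cdot\tau}$.

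This result depends on $J$ only through $u$. Each link field therefore acts as $A^a=p\,\partial/\partial u^a$. All fields on the two links then have the same color direction, path ordering is trivial, and

$$
W'^\dagger W=\exp\big[i(\phi-\phi')\,t\cdot\partial_u\big],\qquad \phi'\equiv\phi(\zeta',r').
$$

The singlet expectation value of $M_1\otimes M_2$ is $\mathrm{Tr}(M_1M_2^T)/N$. The sum of all direct, crossed and cut ladders is thus

$$
\boxed{\;\Sigma=F(\phi-\phi'),\qquad
F(\Delta)=\frac1N\,\mathrm{Tr}\big[e^{i\Delta\,t\cdot\partial_u}\,e^{u\cdot t}\big]_{u=0}\;}
\tag{11}
$$

Expanding the exponentials gives

$$
F(\Delta)=\sum_{n\ge0}\frac{(i\Delta)^n}{(n!)^2}\sum_{\pi\in S_n}\frac1N\mathrm{Tr}\big[t^{a_1}\cdots t^{a_n}t^{a_{\pi(1)}}\cdots t^{a_{\pi(n)}}\big]
=1+iC_F\Delta-\frac{C_F}{2}\Big(C_F-\frac N4\Big)\Delta^2+\dots
\tag{12}
$$

Hence $F=1+f$, where $f$ is the color function of Ref. [12]. If only virtual rungs are kept, the replacement in the amplitude is $B\to iwu$ along the whole line, and the same steps give $F(\phi)F(\phi')^*$. This equals $F(\phi-\phi')$ in an Abelian theory, but differs from it at second order for SU($N$).

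We now take the first moment. Weighting Eq. (5) with $\mathbf k$ applies $(\nabla_r-\nabla_{r'})/2i$ at $\mathbf r'=\mathbf r$. Since $\psi_l^*(\zeta,r)=\psi_l(-\zeta,r)$, the spin trace for $\Gamma=\sigma^i$ is

$$
\epsilon^{ij}\big[\hat r^j\,\psi_1(\zeta,r)\psi_0(-\zeta',r')+\hat r'^j\,\psi_1(-\zeta',r')\psi_0(\zeta,r)\big].
$$

The exchange $(\zeta,\mathbf r)\leftrightarrow(-\zeta',\mathbf r')$ leaves this trace invariant. It also preserves $e^{ix(\zeta-\zeta')}$ and $\omega(\zeta,r)-\omega(\zeta',r')$, while it reverses $\nabla_r-\nabla_{r'}$. Terms in which the derivative acts on the trace or on $\omega$ therefore integrate to zero. Only the derivative of $[\chi(r)-\chi(r')]/2$ remains.

For any function $K$ define

$$
D[K](x,r)=\int\frac{d\zeta\,d\zeta'}{2\pi}\,e^{ix(\zeta-\zeta')}\,\psi_0(-\zeta',r)\,\psi_1(\zeta,r)\,K\big(\omega(\zeta,r)-\omega(\zeta',r)\big).
\tag{13}
$$

Averaging over the direction of $\mathbf r$, we find to all orders

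$$
m_\pi h_1^{\perp(1)}(x)=\frac12\int d^2r\;\chi'(r)\,D[-iF'](x,r).
\tag{14}
$$

A past-pointing link has $\phi=-\chi/2+\omega$, which gives the expected sign change in Drell-Yan scattering.

In the soft limit $D[K]=K(0)\,\psi_0\psi_1$. Using $-iF'(0)=C_F$ and Eq. (4), we see that Eq. (2) holds at every $x$ with

$$
\boxed{\;\boldsymbol{\mathcal I}(x,\mathbf b)=\frac{C_F}{2}\,\hat{\mathbf b}\;\chi'\Big(\frac{b}{1-x}\Big)\;}
\tag{15}
$$

All graphs with two or more rungs have canceled in the first moment.

For arbitrary $\omega$, integration over $x$ sets $\zeta=\zeta'$, so that $\int dx\,D[K]=K(0)\int dx\,\psi_0\psi_1$. The $x$-integral of Eq. (2) therefore holds with the same lensing function when the principal value is included. A recoilless line can absorb any plus momentum, so for $\omega\ne0$ the integral of $h_1^{\perp(1)}$ runs over the whole real axis.

At fixed $x$ the principal value has two effects. First, it dresses the GPD: setting $\mathbf r'=\mathbf r$ in Eq. (11) replaces $\psi_0\psi_1$ by $D[F]$. Second, Eq. (14) differs from the lensing relation built from this dressed GPD by

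$$
m_\pi\,\delta h_1^{\perp(1)}(x)=\frac12\int d^2r\;\chi'(r)\,D[-iF'-C_FF](x,r).
\tag{16}
$$

This is the complete breaking term. It integrates to zero over $x$. It vanishes identically if $F=e^{iC_F\Delta}$, so it is a purely non-Abelian effect.

For a light-like spectator, $\omega=-\tfrac12\chi\,\mathrm{sgn}\,\zeta$ and Eq. (13) can be evaluated. The parts of $\psi_l$ with $\zeta\gtrless0$ transform into $(\psi_l\pm i\tilde\psi_l)/2$, where $\tilde\psi_l(x)=\pi^{-1}\,\mathrm{P}\!\!\int dx'\,\psi_l(x')/(x-x')$. Our kernels obey $K(-\Delta)=K(\Delta)^*$, and so

$$
D[K]=\tfrac12K(0)\big(\psi_0\psi_1+\tilde\psi_0\tilde\psi_1\big)+\tfrac12\,\mathrm{Re}\big[K(\chi)(\psi_0-i\tilde\psi_0)(\psi_1-i\tilde\psi_1)\big].
\tag{17}
$$

By Eq. (12), $-iF'-C_FF=-\tfrac i4NC_F\Delta+\dots$. The breaking term (16) thus starts at two rungs, where it equals $-\tfrac1{16}NC_F\int d^2r\,\chi\chi'\,(\psi_0\tilde\psi_1+\tilde\psi_0\psi_1)$.

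## 4. The Color Function for Arbitrary $N_c$

To evaluate $F$ we adjoin the generator $t^0=1/\sqrt{2N}$. Then $u$ becomes a general $N\times N$ matrix, and $i\Delta\,t\cdot\partial_u=y\alpha$, with

$$
\alpha_{ij}=\partial/\partial u_{ji},\qquad y=i\Delta/2 .
$$

We write $\langle g(\alpha)h(u)\rangle=g(\alpha)h(u)|_{u=0}$. The added generator commutes with the others and contributes a factor $e^{y/N}$, so

$$
NF=e^{-y/N}\,\langle\mathrm{Tr}(e^{y\alpha}e^u)\rangle .
$$

This bracket is the Wick pairing of the Gaussian complex matrix model. Its trace moments are known from supersymmetric Yang-Mills theory [19,20]. We need their generating function, which we derive by the hook expansion also used in Ref. [20]. It rests on three standard facts [21,22]:

- Schur polynomials obey $\langle s_\lambda(\alpha)s_\mu(u)\rangle=\delta_{\lambda\mu}\prod_{(i,j)\in\lambda}(N+j-i)$.
- A single trace contains only hooks: $\mathrm{Tr}\,u^J=\sum_{l=0}^{J-1}(-1)^ls_{(J-l,1^l)}(u)$.
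- If $m_k\ge1$ and $\sum_km_k=J$, the coefficients $d_l$ of these hooks in $\prod_k\mathrm{Tr}\,\alpha^{m_k}$ obey $\sum_l(-q)^ld_l=\prod_k(1-q^{m_k})/(1-q)$.

For the hook $(J-l,1^l)$, the product over boxes is $J!$ times the coefficient of $z^J$ in $(1+z)^{N+J-l-1}$. Setting $q=1/(1+z)$ gives

$$
\frac1{J!}\Big\langle\prod_k\mathrm{Tr}\,\alpha^{m_k}\;\mathrm{Tr}\,u^J\Big\rangle
=\oint\frac{dz}{2\pi i\,z^2}(1+z)^N\prod_k\frac{(1+z)^{m_k}-1}{z^{m_k}},
$$

with the contour around $z=0$. We multiply by $\prod_ky_k^{m_k}/m_k!$ and sum. A term with $m_k=0$ supplies a factor $N$, and the series converge uniformly on the contour. The result is

$$
\Big\langle\prod_k\mathrm{Tr}\,e^{y_k\alpha}\;\mathrm{Tr}\,e^u\Big\rangle
=\oint\frac{dz}{2\pi i\,z^2}(1+z)^N\prod_k\Big[N+(e^{y_k}-1)\,e^{y_k/z}\Big].
\tag{18}
$$

For one factor this equals $N^2+(e^y-1)\ell(y)$, where $\ell$ is the Laguerre polynomial

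$$
\ell(y)=\sum_{j=0}^{N-1}\binom N{j+1}\frac{y^j}{j!}=L^{(1)}_{N-1}(-y).
\tag{19}
$$

Since $\alpha_{ij}\mathrm{Tr}\,e^u=(e^u)_{ij}$, a derivative with respect to $y$ joins the two traces into $\mathrm{Tr}(e^{y\alpha}e^u)$. Therefore

$$
\boxed{\;F=\frac{e^{-y/N}}{N}\big[e^yP(y)-Q(y)\big],\qquad P=L^{(2)}_{N-1}(-y),\quad Q=L^{(2)}_{N-2}(-y)\;}
\tag{20}
$$

where we used $P=\ell+\ell'$ and $Q=\ell'$.

Let $a=\Delta/4$. For $N=2$, Eq. (20) gives $\cos a-a\sin a+i(2\sin a+a\cos a)$, in agreement with Ref. [12]. For $N=3$ it gives

$$
F=e^{4ia/3}\Big(2+\frac{8ia}3-\frac{2a^2}3\Big)-e^{-2ia/3}\Big(1+\frac{2ia}3\Big).
\tag{21}
$$

The coefficient of $(ia)^n$ is

$$
c_n=\frac1{n!}\Big[\Big(2+2n+\tfrac38n(n-1)\Big)\Big(\frac43\Big)^n+(n-1)\Big(-\frac23\Big)^n\Big].
$$

For $n=1,\dots,8$ these are $5.333$, $6.222$, $3.951$, $1.934$, $0.680$, $0.198$, $0.047$ and $0.00967$, the eight numbers found in Ref. [12]. The $a^8$ term of $\mathrm{Re}\,f$ has a plus sign; it is printed with a minus sign in Refs. [12,16].

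We next show why the cut rungs cannot be neglected. The zeros $-x_j$ of $Q$ are negative. The Laguerre equation $y\ell''+(2+y)\ell'=(N-1)\ell$ gives

$$
(N-1)\frac PQ=N+1+y+\sum_{j=1}^{N-2}\frac{y}{y+x_j}.
$$

Take $\mathrm{Re}\,y\ge0$ and $y\neq0$. Each fraction has a non-negative real part and an imaginary part with the sign of $\mathrm{Im}\,y$. It follows that $|P/Q|>(N+1)/(N-1)$. Also $|Q(y)|\ge Q(0)=N(N-1)/2$. Hence

$$
|F|\ge\frac{|P|-|Q|}N>\frac{2|Q|}{N(N-1)}\ge1\qquad(\mathrm{Re}\,y\ge0,\ y\ne0).
\tag{22}
$$

Real phases correspond to imaginary $y$. The elastic S-matrix $F(\chi)$ of the virtual ladders therefore has modulus larger than one for every $\chi\ne0$. In contrast, the full sum (11) equals one at coincident points and conserves quark number.

We can now locate the approximation of Ref. [12]. For a light-like spectator the virtual amplitude is $1+\theta(-\zeta)[F(\chi)-1]$. Dropping the principal value replaces $\theta$ by $1/2$, which gives $\Sigma=\tfrac14[1+F(\chi(r))][1+F(\chi(r'))]^*$. The first moment then yields Eq. (15) multiplied by

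$$
R_N(\chi)=\frac{\mathrm{Im}\big[F'(\chi)\,(1+F(\chi)^*)\big]}{2C_F}.
\tag{23}
$$

This is the ratio $C[\chi/4]/C[0]$ in the notation of Ref. [12]. Inserting Eq. (21), with $a=\chi/4$, we obtain their SU(3) kernel without truncation:

$$
\begin{aligned}
R_3={}&1+\frac{25a^2}{36}+\frac{a^4}{18}+\Big(\frac12-\frac{a^2}{12}\Big)\cos\frac{4a}3-\frac{11a}{24}\sin\frac{4a}3+\frac a{24}\sin\frac{2a}3\\
&-\Big(\frac12+\frac{a^2}9\Big)\cos2a+\Big(\frac{5a}{24}+\frac{a^3}{36}\Big)\sin2a .
\end{aligned}
\tag{24}
$$

The phase used in Ref. [12] reaches $\chi\approx4$. There $|F|\approx4.0$ and $R_3\approx1.9$, so the omitted terms reduce the lensing function by almost a factor of two.

They never change its sign. To prove this, regard $g=1+F$ as a function of $y$. By Eq. (22) and $F(0)=1$, it has no zero in $\mathrm{Re}\,y\ge0$. The function

$$
\Theta(y)=e^{(1-2/N)y}\,\frac{g(-y)}{g(y)}
=\frac{Ne^{-y/N}+e^{-y}P(-y)-Q(-y)}{Ne^{-(1-1/N)y}+P(y)-e^{-y}Q(y)}
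$$

is thus analytic in that half-plane, with modulus one on the imaginary axis. Since $\deg P>\deg Q\ge0$, we have $\limsup|\Theta|\le1$ as $|y|\to\infty$ there, and $\Theta\to0$ along the positive real axis. The maximum principle gives $|\Theta|<1$ in the interior.

By Hopf's boundary lemma, the inward derivative of $\ln|\Theta|$ on the imaginary axis is strictly negative. That derivative is $1-2/N-2\,\mathrm{Re}(\partial_yg/g)$. Since $R_N=|g|^2\,\mathrm{Re}(\partial_yg/g)/(4C_F)$, we conclude that

$$
R_N(\chi)>\frac{N-2}{4(N^2-1)}\,|1+F(\chi)|^2\ge0
\tag{25}
$$

for all real $\chi$ and all $N\ge2$. Both Eq. (15) and the lensing function of Ref. [12] are attractive wherever $\chi$ decreases with distance.

## 5. Light-Cone Propagators and a Second Spectator

The derivation of Eq. (11) used a factorized kernel and a single spectator. We now relax each assumption in turn.

Consider massless gluons and a massive spectator. The eikonal phase comes from the light-cone part $\delta(z^2)$ of the propagator (see, e.g., Ref. [23]), and we keep this part with its exact space-time dependence. In Eq. (8) this amounts to

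$$
w(s)\to\tfrac12\big[\delta(s-s_R)+\delta(s-s_A)\big],
$$

where $s_R(\eta,r)<0<s_A(\eta,r)$ are the retarded and advanced times. The profile $p$ is the boosted Coulomb potential, which is even in $\eta$. Its infrared divergence cancels in $\phi-\phi'$.

The advanced rungs cancel as before. The time $s_R$ increases along a future-pointing link, because the past light cones of its successive points are nested. On each link the rungs therefore have the same order as on the spectator. We can build the operator in Eq. (7) from the inside out, starting from $O=1$ and adding rungs in order of decreasing $s_R$. A rung on $W$ or on $W'^\dagger$ acts respectively as

$$
O\to ip\,d\eta\;\tfrac12\{\tau^a,O\}\,t^a,\qquad O\to-ip\,d\eta\;t^a\,\tfrac12\{\tau^a,O\}.
$$

Let $X=t\cdot\tau$. Both color maps send $1$ to $X$. Both send $X$ to

$$
\tfrac14\{t^a,t^b\}\{\tau^a,\tau^b\}=X^2-\frac N4X=\frac{N^2-4}{4N}X+\frac{C_F}{2N},
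$$

where we used $(X-C_F)(X+\tfrac1{2N})=0$. On the span of $1$ and $X$ they are thus one linear map $\mathcal L$, and the ordered sum is $e^{i(\phi-\phi')\mathcal L}$ acting on $1$. Its singlet expectation value is $\Sigma=F_{\rm lc}(\phi-\phi')$, with

$$
F_{\rm lc}(\Delta)=\frac{(C_F-\lambda_-)e^{i\lambda_+\Delta}-(C_F-\lambda_+)e^{i\lambda_-\Delta}}{\lambda_+-\lambda_-},\qquad
\lambda_\pm=\frac{N^2-4\pm N\sqrt{N^2+8}}{8N}.
\tag{26}
$$

Here $\lambda_\pm$ are the eigenvalues of $\mathcal L$. This function agrees with Eq. (12) through second order. Equations (14) and (16) hold with $F\to F_{\rm lc}$, and the lensing function (15) is unchanged. This argument applies to the future-pointing link only.

Next we return to the factorized kernel and take the three-quark singlet of SU(3), with light-like spectators. Suppose the link passes spectator 1 and then spectator 2. The argument of Section 3 applies to each spectator line. It gives $W=V_2V_1$ with $V_j=\exp(i\chi_j\,t\cdot\partial_{u_j})$, acting on $e^{u_1\cdot\tau_1}e^{u_2\cdot\tau_2}$, where $\tau_j=-t_j$ for a quark. After integration over $x$, the mean momentum received is the expectation value of

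$$
-iW^{-1}\nabla W=\nabla\chi_1\;t\cdot\partial_{u_1}+\nabla\chi_2\;V_1^{-1}(t\cdot\partial_{u_2})V_1 .
$$

The first term gives $\tfrac23\nabla\chi_1$. In the second, $t\cdot\partial_{u_2}$ becomes $t\cdot\tau_2=\tfrac16-\tfrac12\Pi$. The operator $\Pi$ exchanges the colors of the struck quark and spectator 2, and equals $-1$ on the singlet. The coefficient of $\nabla\chi_2$ is therefore $\tfrac16+\tfrac12\Xi$, where $\Xi$ is the singlet expectation value of $\langle e^{y\alpha}\otimes e^u\otimes e^{-y\alpha}\rangle$ at $y=-i\chi_1/2$. The U(1) part of $\alpha$ cancels in this product.

Let $Z(y,y')$ denote Eq. (18) with two factors. We expand the singlet projector into six signed permutations and join traces by differentiation as before:

$$
6\,\Xi=\big[Z-\partial_yZ-\partial_{y'}Z\big]_{y'=-y}-9+3+3 .
$$

With $C=\cosh y-1$ and $S=y\sinh y$, Eq. (18) gives at $y'=-y$

$$
Z=27+(12+3y^2)C+18S,\qquad(\partial_y+\partial_{y'})Z=18+3y^2+(18+3y^2)C+24S .
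$$

Thus $\Xi=1-y^2/2-C-S$, and the mean momentum is

$$
\frac23\big[\nabla\chi_1+G(\chi_1)\nabla\chi_2\big],\qquad
G(\chi)=1+\frac38\Big[\Big(\frac\chi2+\sin\frac\chi2\Big)^2+\Big(1-\cos\frac\chi2\Big)^2\Big].
\tag{27}
$$

With two spectators a nonlinear term survives, starting at three rungs. It describes the rotation of the quark's color by the first spectator before it meets the second. Unlike Eq. (15), it is sensitive to the ordering prescription: the direct ladder $e^{i\chi_jt\cdot\tau_j}$ acts on this singlet as a phase and gives $G=1$.

## 6. The Unintegrated Pion Boer-Mulders Function

The higher orders cancel in the first moment, but they change the shape of the TMDs. Equation (20) can be written as $F(\Delta)=\mathcal D\,e^{i\lambda\Delta}$, where

$$
\mathcal D=\frac1N\Big[P\big(\tfrac12\partial_\lambda\big)\Big|_{\lambda=\frac{N-1}{2N}}-Q\big(\tfrac12\partial_\lambda\big)\Big|_{\lambda=-\frac1{2N}}\Big].
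\tag{28}
$$

For SU(3),

$$
\mathcal D=\Big(2+\tfrac23\partial_\lambda+\tfrac1{24}\partial_\lambda^2\Big)_{\lambda=1/3}-\Big(1+\tfrac16\partial_\lambda\Big)_{\lambda=-1/6}.
\tag{29}
$$

By Eq. (11) the correlator is linear in $F$. Every non-Abelian TMD therefore follows by applying $\mathcal D$ to the Abelian TMD with charge $\lambda$, for any $\omega$.

In the soft limit the Abelian amplitude is $A_0-iA_1\epsilon^{ij}\sigma^i\hat k^j$, with

$$
A_l(x,k;\lambda)=\int_0^\infty dr\,r\,J_l(kr)\,e^{i\lambda\chi(r)/2}\,\psi_l(x,r).
$$

Taking the spin traces gives

$$
f_1=\mathcal D\big(|A_0|^2+|A_1|^2\big),\qquad
h_1^\perp=\frac{2m_\pi}{k}\,\mathcal D\,\mathrm{Im}\big(A_0^*A_1\big).
\tag{30}
$$

This also extends the TMD-GPD relation to every $k$. From Eq. (4),

$$
(\psi_0\pm\psi_1)^2=(1-x)^2\big(\mathcal F_1\pm2b\,\mathcal H_1'/m_\pi\big).
$$

If the amplitudes are analytic in $r$, with $\psi_1=0$ and $\psi_0\ne0$ at $r=0$, both square roots are fixed up to a common sign. The two GPDs and the eikonal phase then determine both TMDs.

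As an example we take $\psi_l=n_l(x)\,r^le^{-\beta^2r^2/2}$. For $\beta^2=\kappa^2x(1-x)$ this is the form of the holographic wave function of Ref. [16]. With the Coulomb phase $\chi=-2\alpha_s\ln\mu r$, the Hankel integrals are Kummer functions $M$. Up to a common phase, and for $l=0,1$,

$$
A_l=\frac{n_l\,k^l}{\beta^{2l+2}}\,\Gamma\Big(l+1-\frac{i\lambda\alpha_s}2\Big)\,M\Big(l+1-\frac{i\lambda\alpha_s}2,\;l+1,\;-v\Big),\qquad v=\frac{k^2}{2\beta^2}.
\tag{31}
$$

Equations (29)–(31) give the SU(3) Boer-Mulders function to all orders in closed form. Its first-order term is

$$
h_1^\perp=-C_F\alpha_s\,\frac{m_\pi n_0n_1}{\beta^6}\,\frac{e^{-v}-e^{-2v}}v ,
$$

which has the $k$ dependence of the one-gluon result in Ref. [16]. The first moment of this term is $h_1^{\perp(1)}=-\pi C_F\alpha_s\,n_0n_1/(m_\pi\beta^2)$, which is also the all-order value given by Eq. (14).

Because $|F|>F(0)$, the function $F$ is not positive definite. The rungs alone therefore do not guarantee the bound $k|h_1^\perp|\le m_\pi f_1$ [24]. The cause is the absence of $AA$ and $BB$ contractions. These can be restored in factorized form by setting $A^a=p\,\hat\alpha^a$ and, for $s<0$, $B^a=w\,\hat\beta^a$. Here $\hat\alpha$ and $\hat\beta$ are canonical Hermitian operators with $[\hat\alpha^a,\hat\beta^b]=2i\delta^{ab}$, taken in a color-invariant Gaussian state.

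Then $\Sigma=\langle U^\dagger e^{i(\phi-\phi')\hat\alpha\cdot t}U\rangle$ is the characteristic function of a Hermitian operator. The operation $\mathcal D$ is replaced by a probability average over $\lambda$, and the bound follows from $2|A_0A_1|\le|A_0|^2+|A_1|^2$. The lensing function remains linear in $\chi$, with $C_F$ replaced by the mean of $\lambda$.

## 7. Conclusions

We have summed all direct, crossed and cut eikonal ladders between the gauge link and the spectator of a valence pion. The sum is one color function of the difference of two phases, given in closed form for every $N_c$. It determines both TMDs at all transverse momenta.

The lensing function is exactly $\tfrac12C_F\nabla\chi$. The nonlinear factor found in Ref. [12] cancels against the real gluons and principal value terms omitted there. The TMD-GPD relation holds at each $x$ for soft gluons, and after integration over $x$ in general. Its breaking at fixed $x$ is the non-Abelian term (16). For three quarks a nonlinear color factor remains, Eq. (27).

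These statements concern the ladder model. Gluon self-interactions, the part of the propagator off the light cone, and spectator recoil are not included. In full QCD the first two can contribute at relative order $\alpha_sN_c$. Corrections to Eq. (15) for a valence pion must be sought in such effects, since adding further rungs does not change it.
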